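# A single noise spectrum determines a rotating analogue black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravity simulators are driven by broadband noise, and the resulting spectra are the main observable of analogue black-hole spectroscopy. Simulation-based inference has recently recovered five to seven parameters of prescribed models from such a spectrum. In this work, we prove that no parametrisation is needed. For a stable cavity with two unequal, partially reflecting walls, the power spectrum at one generic point near the outer wall determines the entire scattering potential and rotation profile, the position of the inner wall and both reflectivities. It therefore determines the complex Green's function. Superradiant flows are included, and with a second detector the colour and location of the noise may also be unknown. We give an estimator that converges from one noise realisation. In the continuum draining-vortex model, a record lasting one round trip fixes all five parameters exactly.

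## Introduction

Black-hole spectroscopy seeks to read the properties of a spacetime from its quasinormal modes (QNMs). Gravity simulators [1] bring this programme to the laboratory, where QNMs have been observed around vortices in water [2] and superfluid helium [3]. These systems are confined by imperfect walls and excited by noise that is not recorded [4]. The region near the vortex core is usually outside the field of view.

Solidoro, Völkel and Weinfurtner [5] showed numerically that neural posterior estimation recovers the parameters of a Pöschl–Teller barrier and of a shallow-water vortex from one noisy spectrum. They reconstructed the Green's function in the first case and conjectured its reconstruction in the second. Their method assumes the functional form of the background. Semi-analytic inversions avoid this assumption, but are approximate and start from known scattering coefficients [6].

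Exact inverse results need more information than such an experiment provides. Claerbout's recovery of a layered medium from transmitted waves requires a perfectly reflecting surface [7]. The single-measurement theorem of Blåsten *et al.* requires a record of the injected noise [8].

When waves escape at both ends, the QNMs alone are insufficient. On the open line they must be supplemented by an infinite sequence of signs [9]. The closest earlier work is by Xu and Huang [10], who treat a non-rotating cavity with two absorbing walls, including problems with partly known potentials. Given one wall parameter, they prove uniqueness from two spectra, and observe that for real potentials finitely many signs can suffice in place of the second. With rotation, known theorems use two spectra [11], or one spectrum and the coefficients on half of the interval [12].

In this work, we show that the QNMs of a rotating cavity determine it completely once an *arbitrarily thin* layer at the outer wall is known. The use of a known piece of a potential to remove a phase ambiguity goes back to Klibanov and Sacks [13]. We then show that the layer need not be known either. It is encoded in the zeros of the same spectrum whose poles are the QNMs. Finally, we turn these statements into estimators for a finite record. All results are analytical, and the proofs are given in the Appendices.

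## Methods

*Analogue black hole model*— We consider one azimuthal mode in a cavity $x_l\le x\le x_r$, with $x$ the tortoise coordinate:

$$-(\partial_t+ip)^2\psi+\partial_x^2\psi-V\psi=I(t,x). \tag{1}$$

Here $p(x)$ is the azimuthal number times the angular velocity of the flow, and $V(x)$ is the scattering potential. We assume only that they are real, with $p\in C^1$ and $V\in C^0$. Source-free solutions $\psi=\phi(x)e^{-i\omega t}$ obey

$$\phi''+(k^2-V)\phi=0,\qquad k=\omega-p(x). \tag{2}$$

The walls have reflectivities $0<\varepsilon_l,\varepsilon_r<1$. Writing $p_{l,r}=p(x_{l,r})$, we define two solutions by

$$\begin{aligned}\phi_L(x_l)&=1+\varepsilon_l,&\phi_L'(x_l)&=-i(1-\varepsilon_l)(\omega-p_l),\\ \phi_R(x_r)&=1+\varepsilon_r,&\phi_R'(x_r)&=+i(1-\varepsilon_r)(\omega-p_r).\end{aligned}\tag{3}$$

They satisfy the left and right boundary conditions used in the simulations of Ref. [5], and are entire in $\omega$. For $x\ge x_s$, the Green's function is

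$$G(x,x_s,\omega)=\frac{\phi_L(x_s)\phi_R(x)}{W(\omega)},\qquad W=\phi_L\phi_R'-\phi_L'\phi_R. \tag{4}$$

The QNM frequencies are the zeros of $W$, counted with multiplicity.

The outer wall $x_r$ and the detector position $x_d\in(x_l,x_r)$ are known. The unknown *system* is

$$\Sigma=[\,p(\cdot),V(\cdot),x_l,\varepsilon_l,\varepsilon_r\,].$$

We set $L=x_r-x_l$ and $d=x_r-x_d$, and call $[x_d,x_r]$ the *outer layer*. A system is *admissible* if it is stable, meaning that all QNMs have $\operatorname{Im}\omega<0$, and if

$$4\max_{[x_d,x_r]}p^2+\max_{[x_d,x_r]}V_-<\frac{\pi^2}{4d^2},\qquad V_-=\max(-V,0). \tag{5}$$

Stability allows the driven system to reach a steady state. Eq. (5) holds for every system once the detector is close enough to the wall.

*Noise spectroscopy*— Let Gaussian white noise of amplitude $\sigma>0$ be injected at the inner wall. (The discretised source of Ref. [5] lies five grid points inside it.) We take the noise to be circularly symmetric and complex, as is natural for an azimuthal mode. The steady signal $\psi(t)\equiv\psi(t,x_d)$ is then a stationary Gaussian process with power spectral density (PSD)

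$$S(\omega)=\sigma^2(1+\varepsilon_l)^2\left|\frac{u(\omega)}{W(\omega)}\right|^2,\qquad u(\omega)=\phi_R(x_d,\omega). \tag{6}$$

We also consider more general forcing. Let finitely many independent white noises be convolved in time with kernels $F_j(dt,dx)$. These are finite measures, compactly supported in time and supported in $x\le x_d$. For $x\ge x_d$, Eq. (4) gives

$$S(\omega,x)=N(\omega)\left|\frac{\phi_R(x)}{W}\right|^2,\qquad N=\sum_j\left|\int e^{i\omega t}\phi_L\,dF_j\right|^2. \tag{7}$$

The function $N$ extends from the real axis to an entire function. We say that the noise *excites every QNM* if this extension vanishes at no QNM frequency. For a white point source, this fails for at most countably many source positions, because a nontrivial solution of Eq. (2) has finitely many nodes.

*Likelihood-based inference*— Since the signal is Gaussian, we can use Whittle's form of the likelihood [14]. For a record of duration $T$ and a compact frequency band $\Omega$, we minimise

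$$\ell_T(\theta)=\int_\Omega\frac{d\omega}{2\pi}\left[\ln S_\theta+\frac{\hat S}{S_\theta}\right],\qquad \hat S=\frac1T\left|\int_0^T\psi(t)e^{i\omega t}dt\right|^2, \tag{8}$$

over $\theta=(\Sigma,\sigma)$. Convergence of $\theta$ means convergence of the scalars, of $p$ in $C^1$ and of $V$ in $C^0$, after rescaling the cavity to unit length.

## Application and Results

*Arbitrary backgrounds*— Our first result concerns the QNMs themselves. It does not require admissibility.

**Theorem 1.** *Let $\Sigma$ have $\varepsilon_l\ne\varepsilon_r$. Suppose that $\tilde\Sigma$ has the same QNM frequencies, the same $\varepsilon_r$, and the same $p$ and $V$ on an outer layer of any width $d>0$. Then $\tilde\Sigma=\Sigma$.*

The role of the walls is easiest to see for $p=0$ and a weak potential. To first order, $W$ changes by $-\int V\phi_L\phi_R\,dx$, evaluated with the free solutions. This contains the Fourier transform of

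$$\varepsilon_lV(x)+\varepsilon_rV(x_l+x_r-x),$$

which determines $V$ exactly when $\varepsilon_l\neq\varepsilon_r$. The reflections thus act as a reference wave, which an open system lacks.

Our main result removes all prior knowledge of the layer beyond Eq. (5).

**Theorem 2.** *Let $\Sigma$ and $\tilde\Sigma$ be admissible, and let $\Sigma$ have $\varepsilon_l\ne\varepsilon_r$.*

*(a) One detector. Suppose that no QNM of $\Sigma$ has a node at $x_d$, which excludes at most countably many positions. If the spectra (6) agree on some frequency interval, then $\tilde\Sigma=\Sigma$ and $\tilde\sigma=\sigma$.*

*(b) Two detectors and unknown noise. Let the systems be driven by possibly different noises of the form (7), each exciting every QNM. If their spectra agree on some frequency interval at two points $x_d<x_d'\le x_r$, then $\tilde\Sigma=\Sigma$.*

*In both cases the data determine $G(x,x_s,\omega)$, including its phase, for all $x$, $x_s$ and $\omega$.*

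The condition $\varepsilon_l\ne\varepsilon_r$ cannot be dropped. Take equal reflectivities, $p=0$ and $V=1+b(x)$, where $b\ge0$ is an off-centre bump farther than $d$ from both walls. This system and its mirror image have the same $W$ and the same $\phi_R$ on the layer. Their spectra therefore agree throughout the layer.

*Finite records*— The next theorem shows that no ensemble average is required.

**Theorem 3.** *(a) Let the true system satisfy the hypotheses of Theorem 2(a). Let $\mathcal K$ be any compact set of admissible pairs $(\Sigma,\sigma)$ containing the true pair $\theta$. Then every minimiser $\hat\theta$ of $\ell_T$ over $\mathcal K$ converges in probability to $\theta$ as $T\to\infty$.*

*(b) Let an open subset of $\mathbb R^q$ parametrise admissible pairs continuously and one-to-one. Assume that $S_\theta(\omega)$ is real-analytic in $(\theta,\omega)$ and that $\varepsilon_l\ne\varepsilon_r$ almost everywhere. Then, for almost every $x_d$ and almost every $\theta$, the matrix*

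$$\mathcal I_{ab}=\int_\Omega\frac{d\omega}{2\pi}\,\partial_a\ln S_\theta\,\partial_b\ln S_\theta \tag{9}$$

*is invertible. For minimisation over a compact parameter set with $\theta$ in its interior, $\sqrt T(\hat\theta-\theta)$ converges in distribution to a centred Gaussian with covariance $\mathcal I^{-1}$.*

The set $\mathcal K$ may be infinite-dimensional. For example, one may bound the profiles and the Lipschitz constants of $p'$ and $V$, restrict the scalars to compact ranges, and impose admissibility with fixed margins. By continuity, the estimated Green's function converges too. Eq. (9) is the classical Fisher information per unit time for Gaussian spectral data [14]. The new content of part (b) is global identifiability and the absence of degenerate directions, for any number of parameters.

Some quantities do not need a long record at all. Sample the signal with step $\Delta=T/n$, and form the increments and their lagged products,

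$$X_\nu=\psi\big((\nu+1)\Delta\big)-\psi(\nu\Delta),\qquad \hat\gamma_j=\frac{1}{(n-j)\Delta}\sum_{\nu=0}^{n-j-1}X_{\nu+j}\overline{X_\nu}. \tag{10}$$

Let $P=\int_{x_l}^{x_r}p\,dx$ and $P_d=\int_{x_d}^{x_r}p\,dx$. As $\Delta\to0$, the sequence $\hat\gamma_j$ vanishes except for isolated spikes at the echo delays. For $d<L/2$, the first three lie at lags $0$, $2d$ and $2L-2d$, with weights

$$c_0=\mathcal A(1+\varepsilon_r^2),\qquad c_1=\mathcal A\varepsilon_re^{-2iP_d},\qquad c_2=\mathcal A\varepsilon_l\varepsilon_r^2e^{-2i(P-P_d)}, \tag{11}$$

where $\mathcal A=\sigma^2(1+\varepsilon_l)^2/[4(1-\varepsilon_l^2\varepsilon_r^2)]$. None of these depends on $V$.

**Theorem 4.** *Let an admissible system with $d<L/2$ be driven as in Eq. (6), and fix $T\ge2L$. The explicit estimators of Appendix E recover $\varepsilon_l$, $\varepsilon_r$, $\sigma$ and $P_d$ with error $O(\sqrt{\ln n/n})$, and $x_l$ with error $O(1/n)$, almost surely as $n\to\infty$.*

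*Pöschl–Teller model*— For $p=0$ and $V=V_0\cosh^{-2}[\alpha(x-x_0)]$ with $V_0,\alpha>0$, Eq. (5) holds for any $d$. Stability is shown in Appendix C. The seven-parameter family of Ref. [5] therefore satisfies Theorem 3(b), and Eq. (9) gives its asymptotic error bars without training simulations. By Theorem 2, at a generic detector position and for $\varepsilon_l\neq\varepsilon_r$, no other admissible system of any functional form has the same spectrum.

*Shallow-water waves*— The draining vortex has $p=mC/r^2$ and a fixed potential $V(r)>0$, with $x=r+\frac12\ln[(r-1)/(r+1)]$. Ref. [5] uses $m=4$, $C\le3$, $x_r=6$ and a detector with $d\le1.28$. On the layer, $r>4.72$ and

$$|p|<0.54<0.61<\pi/(4d).$$

Eq. (5) thus holds on the whole prior. That prior also has $0<\varepsilon_l<\varepsilon_r<1$ almost surely.

Stability holds at $C=0$ and, by continuity, for small $C$. Superradiance can destabilise a confined vortex [15], and we have not determined which part of the prior is stable. Wherever it is, Theorems 2 and 3 establish the conjectured reconstruction of the Green's function for the continuum model, without assuming the form of the flow.

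If the form is assumed, then

$$C=\frac{P_d}{m\int_{x_d}^{x_r}r^{-2}dx}.$$

By Theorem 4, one continuous record of duration $2L$ determines all five parameters $[C,x_l,\varepsilon_l,\varepsilon_r,\sigma]$ exactly, with probability one. Ref. [5] reports an uncertainty of about 1.33% on $C$ from discretised spectra. In the underlying continuum model, the randomness of the drive imposes no error floor, even at fixed duration.

## Conclusions

We have shown that the noise spectrum of a confined analogue black hole determines two arbitrary functions, the rotation profile and the scattering potential, together with both walls. The measurement is passive, discards all phases, and is made at one point near the outer wall. A second point removes the need to know the noise.

The results have definite limits. We assume linear, non-dispersive waves and constant reflectivities strictly between zero and one. For arbitrary profiles we prove convergence but no rate, and recovery from a narrow band relies on analytic continuation, which may be poorly conditioned. Theorem 2(b) is a uniqueness statement only. Theorem 4 uses arbitrarily high frequencies, so dispersion and detector noise will limit it in a real fluid. We make no numerical comparison with neural estimators, for which Eq. (9) provides a benchmark. Quantitative stability estimates and dispersive waves are the natural next steps.

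## References

[1] W. G. Unruh, Phys. Rev. Lett. **46**, 1351 (1981).

[2] T. Torres, S. Patrick, M. Richartz and S. Weinfurtner, Phys. Rev. Lett. **125**, 011301 (2020).

[3] P. Smaniotto *et al.*, arXiv:2502.11209.

[4] L. Solidoro, S. Patrick, S. Weinfurtner and R. Gregory, Phys. Rev. Lett. **135**, 051401 (2025).

[5] L. Solidoro, S. H. Völkel and S. Weinfurtner, arXiv:2604.12800.

[6] S. Albuquerque, S. H. Völkel, K. D. Kokkotas and V. B. Bezerra, Phys. Rev. D **108**, 124053 (2023); **110**, 064084 (2024).

[7] J. F. Claerbout, Geophysics **33**, 264 (1968).

[8] E. Blåsten, T. Helin, A. Kujanpää, L. Oksanen and J. Railo, arXiv:2503.18515.

[9] E. Korotyaev, Inverse Problems **21**, 325 (2005).

[10] X.-C. Xu and Y.-T. Huang, arXiv:2412.20642.

[11] S. A. Buterin and V. A. Yurko, J. Inverse Ill-Posed Probl. **20**, 855 (2012).

[12] S. A. Buterin and C.-T. Shieh, Results Math. **62**, 167 (2012).

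[13] M. V. Klibanov and P. E. Sacks, J. Comput. Phys. **112**, 273 (1994).

[14] P. Whittle, Ark. Mat. **2**, 423 (1953); K. Dzhaparidze, *Parameter Estimation and Hypothesis Testing in Spectral Analysis of Stationary Time Series* (Springer, 1986).

[15] S. Patrick *et al.*, arXiv:2511.05351.

[16] C. Bennewitz, Commun. Math. Phys. **218**, 131 (2001).

[17] V. Pivovarchik and C. van der Mee, Inverse Problems **17**, 1831 (2001).

[18] G. Baxter, Proc. Amer. Math. Soc. **7**, 522 (1956).

[19] A. Tiepner, M. Trabs and E. Ziebell, arXiv:2602.04708.

## Appendix A: Wronskians and high-frequency behaviour

We write $y=\operatorname{Im}\omega$, $f^*(\omega)=\overline{f(\bar\omega)}$ and $[f,g]=fg'-f'g$. The letters $K$ and $\kappa$ denote positive constants independent of $\omega$. Since $p$ and $V$ are real, $\phi^*$ solves Eq. (2) whenever $\phi$ does. Define

$$v=\phi_R'(x_d),\qquad B=[\phi_L,\phi_R^*].$$

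Eq. (3) gives

$$[\phi_L,\phi_L^*]=2i(1-\varepsilon_l^2)(\omega-p_l),\qquad[\phi_R,\phi_R^*]=-2i(1-\varepsilon_r^2)(\omega-p_r). \tag{A1}$$

For any $f$ and $g$ we have the algebraic identity

$$[f,\phi_R][g,\phi_R^*]-[g,\phi_R][f,\phi_R^*]=[f,g][\phi_R,\phi_R^*]. \tag{A2}$$

Taking $f=\phi_L$ and $g=\phi_L^*$ yields flux conservation,

$$WW^*-BB^*=\Gamma(\omega-p_l)(\omega-p_r),\qquad\Gamma=4(1-\varepsilon_l^2)(1-\varepsilon_r^2). \tag{A3}$$

The right side is negative in the superradiant band between $p_l$ and $p_r$.

For large $|\omega|$, write $\phi=A_++A_-$ and $\phi'=ik(A_+-A_-)$. Eq. (2) becomes

$$A_\pm'=\pm ikA_\pm\pm\frac{V}{2ik}(A_++A_-)\mp\frac{k'}{2k}(A_+-A_-).$$

The last two terms have coefficients $O(1/|\omega|)$. By Grönwall's inequality, the propagator from $a$ to $b$ is

$$\operatorname{diag}\big(e^{i\int_a^bk},\,e^{-i\int_a^bk}\big)+O\big(e^{|y||b-a|}/|\omega|\big). \tag{A4}$$

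The initial amplitudes $(A_+,A_-)$ are $(\varepsilon_l,1)$ for $\phi_L$ and $(1,\varepsilon_r)$ for $\phi_R$. With $\Theta=\omega L-P$ and $\Theta_d=\omega d-P_d$, we obtain

$$\begin{aligned}u&=e^{-i\Theta_d}+\varepsilon_re^{i\Theta_d}+O(e^{d|y|}/|\omega|),\\ v&=i\omega\,(e^{-i\Theta_d}-\varepsilon_re^{i\Theta_d})+O(e^{d|y|}),\\ W&=2i\omega\,(e^{-i\Theta}-\varepsilon_l\varepsilon_re^{i\Theta})+O(e^{L|y|}),\\ B&=2i\omega\,(\varepsilon_re^{-i\Theta}-\varepsilon_le^{i\Theta})+O(e^{L|y|}).\end{aligned}\tag{A5}$$

Both reflectivities are nonzero, so there is a $y_0$ such that

$$|u|\ge\kappa e^{d|y|},\qquad|\phi_L(x_r)|\ge\kappa e^{L|y|},\qquad|W|\ge\kappa|\omega|e^{L|y|}\qquad(|y|\ge y_0). \tag{A6}$$

The following lemma is a form of the known Borg–Marchenko theorem for Eq. (2) [11]. We include a short proof by Bennewitz's method [16].

**Lemma 1.** *Let two systems occupy the same interval. Suppose that, for a sign $c$, a constant $h$ and all $\omega$,*

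$$c\tilde\phi_L(x_r)=\phi_L(x_r),\qquad c\tilde\phi_L'(x_r)=\phi_L'(x_r)+h\phi_L(x_r).$$

*Then $\tilde p=p$ and $\tilde V=V$. By reflection, the same holds for $\phi_R$ on the outer layer, with data at $x_d$.*

*Proof.* Let $\eta,\chi$ solve the first equation with Cauchy data $(1,0)$ and $(0,1)$ at $x_r$. Let $\tilde\eta,\tilde\chi$ solve the second with data $(1,h)$ and $(0,1)$. Then $\phi_L$ and $c\tilde\phi_L$ have the same coefficients in these bases. For fixed $x$, it follows that

$$Z\equiv\eta\tilde\chi-\tilde\eta\chi=\frac{\phi_L\tilde\chi-c\tilde\phi_L\chi}{\phi_L(x_r)}.$$

By Eq. (A4), the numerator is $O(e^{L|y|}/|\omega|)$. Hence $Z=O(1/|\omega|)$ for $|y|\ge y_0$, by Eq. (A6). For $|y|\le y_0$, the same bound follows from the first expression. Since $Z$ is entire, it vanishes.

Thus $\chi/\eta=\tilde\chi/\tilde\eta$. Differentiating in $x$ and using $[\eta,\chi]=[\tilde\eta,\tilde\chi]=1$ gives $\eta^2=\tilde\eta^2$. Away from nodes, $\eta''/\eta=\tilde\eta''/\tilde\eta$. Therefore $(\omega-p)^2-V=(\omega-\tilde p)^2-\tilde V$ for all $x$ and $\omega$. ∎

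## Appendix B: Reconstruction from the quasinormal modes

We prove Theorem 1 in four steps.

*Length and inner reflectivity*— The entire functions $W$ and $\tilde W$ have exponential type and the same zeros. By Hadamard's theorem, $\tilde W=ce^{a\omega}W$. Eq. (A5) gives

$$\frac{\tilde W}{W}\sim e^{-i(\tilde\Theta-\Theta)}\quad(\omega\to+i\infty),\qquad\frac{\tilde W}{W}\sim\frac{\tilde\varepsilon_l}{\varepsilon_l}e^{i(\tilde\Theta-\Theta)}\quad(\omega\to-i\infty).$$

Comparing exponents gives $a=-i(\tilde L-L)=i(\tilde L-L)$, so $a=0$ and $\tilde L=L$. Comparing constants gives

$$c=e^{i(\tilde P-P)}=(\tilde\varepsilon_l/\varepsilon_l)\,e^{-i(\tilde P-P)}.$$

Hence $\tilde\varepsilon_l=\varepsilon_l$ and $c=\pm1$. For the rest of this Appendix we absorb $c$ into $\tilde\phi_L$. Then $\tilde W=W$, and the leading terms of $\tilde B$ and $B$ agree:

$$\tilde B-B=O(e^{L|y|}). \tag{B1}$$

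*Use of the layer*— On the layer, $\phi_L$ and $\tilde\phi_L$ solve the same equation, and $\tilde\phi_R=\phi_R$. Eq. (A2) gives

$$W(\tilde B-B)=[\phi_L,\tilde\phi_L][\phi_R,\phi_R^*].$$

Evaluated at $x_d$, the first bracket is $O(|\omega|e^{2(L-d)|y|})$. With Eqs. (A1) and (A6),

$$\tilde B-B=O(|\omega|e^{(L-2d)|y|})\qquad(|y|\ge y_0). \tag{B2}$$

Let $H$ be the closed upper half-plane if $\varepsilon_r>\varepsilon_l$, and the closed lower half-plane if $\varepsilon_r<\varepsilon_l$. In $H$, the leading term of $B$ has modulus at least $2|\omega||\varepsilon_r-\varepsilon_l|e^{L|y|}$. So $f=(\tilde B-B)/B$ is analytic in $H$ for large $|\omega|$. There, Eqs. (B1) and (B2) give

$$|f|\le K\min\big(|\omega|^{-1},e^{-2d|y|}\big). \tag{B3}$$

*Rotation at the inner wall*— The two flux identities (A3) may still differ through $p_l$. Subtracting them gives, for large real $\omega$,

$$2\operatorname{Re}f+|f|^2=\Gamma(\tilde p_l-p_l)\frac{\omega-p_r}{|B|^2}. \tag{B4}$$

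Integrate over $[X,2X]$. By Cauchy's theorem and Eq. (B3), $\int_X^{2X}f\,d\omega$ is the difference of two integrals along vertical half-lines in $H$. Each is bounded by

$$K\int_0^\infty\min(X^{-1},e^{-2ds})\,ds=O(\ln X/X).$$

Also $\int_X^{2X}|f|^2d\omega=O(1/X)$. The integral of the left side of Eq. (B4) therefore tends to zero as $X\to\infty$. Since $|B|\le K\omega$, the integral of $(\omega-p_r)/|B|^2$ stays above a positive constant. Hence $\tilde p_l=p_l$.

*Recovery of the phase*— Eq. (A3) now gives $(1+f)(1+f^*)=1$. Since $f\to0$ at infinity in $H$, this identity shows that $f\to0$ in the opposite half-plane too. A meromorphic function with a limit at infinity is rational. By Eq. (B3), $f$ decays exponentially along an imaginary half-axis, so $f\equiv0$.

We have shown that $\tilde W=W$ and $\tilde B=B$. For $\omega\ne p_r$, the solutions $\phi_R$ and $\phi_R^*$ are independent. Thus $\tilde\phi_L$ and $\phi_L$ have the same Cauchy data at $x_r$, for all $\omega$ by continuity. Lemma 1 with $h=0$ completes the proof. ∎

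## Appendix C: Reconstruction from the power spectrum

**Lemma 2.** *Assume Eq. (5). For every $x$ in the layer, all zeros of $\phi_R(x,\cdot)$ have $y<0$. The functions at two distinct points of the layer have no common zero.*

*Proof.* There are no zeros at $x=x_r$. Suppose that $\phi_R(x,\omega)=0$ with $x<x_r$, and set $z=\omega-p_r$ and $w=p-p_r$. Multiply Eq. (2) by $\overline{\phi_R}$ and integrate over $[x,x_r]$:

$$z^2\!\int|\phi_R|^2-2z\!\int w|\phi_R|^2+i(1-\varepsilon_r^2)z=\mathcal E,\qquad\mathcal E=\int\big(|\phi_R'|^2+(V-w^2)|\phi_R|^2\big).$$

The Poincaré inequality $\int|\phi_R'|^2\ge(\pi/2d)^2\int|\phi_R|^2$ and Eq. (5) give $\mathcal E>0$. In particular, $z\ne0$. Dividing by $z$ and taking the imaginary part,

$$y\left(\int|\phi_R|^2+\frac{\mathcal E}{|z|^2}\right)=-(1-\varepsilon_r^2)<0.$$

If $\phi_R$ vanished at two points, integrating between them would give

$$\omega^2\!\int|\phi_R|^2-2\omega\!\int p|\phi_R|^2=\int\big(|\phi_R'|^2+(V-p^2)|\phi_R|^2\big)>0.$$

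This quadratic has only real roots, contradicting $y<0$. ∎

For $p=0$ and $V>0$, the first computation applies to a QNM on the whole cavity. The second wall adds another damping term of the same sign, so such systems are stable.

For $p=0$, the next lemma is essentially the uniqueness theorem of the generalised Regge problem [17]. With rotation, $p_r$ must be recovered as well.

**Lemma 3.** *Let two systems satisfy Eq. (5). If $\tilde u/u$ is entire, then $\tilde u=\pm u$, $\tilde\varepsilon_r=\varepsilon_r$, and the profiles agree on the layer.*

*Proof.* The bound $|u|\ge\kappa e^{d|y|}$ holds for $|y|\ge y_0$. By Eq. (A5), it also holds on all distant vertical lines with $\operatorname{Re}\Theta_d\in\pi\mathbb Z$. The maximum principle on expanding rectangles shows that $\tilde u/u$ is bounded, and hence equal to a constant $c$. The limits $\omega\to\pm i\infty$ give

$$c=e^{i(\tilde P_d-P_d)}=(\tilde\varepsilon_r/\varepsilon_r)\,e^{-i(\tilde P_d-P_d)}.$$

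So $\tilde\varepsilon_r=\varepsilon_r$ and $c=\pm1$.

At $\omega=\tilde p_r$, the Cauchy data of $\tilde\phi_R$ are real. Hence $\tilde u(\tilde p_r)$ is real, and so is $u(\tilde p_r)$. The function $\zeta(x)=\operatorname{Im}\phi_R(x,\tilde p_r)$ therefore solves Eq. (2) and vanishes at both $x_d$ and $x_r$. It satisfies

$$\int\zeta'^2=\int\big[(\tilde p_r-p)^2-V\big]\zeta^2.$$

By Eq. (5) for both systems, the bracket is smaller than $(\pi/d)^2$. The Poincaré inequality forces $\zeta\equiv0$. Since $\zeta'(x_r)=(1-\varepsilon_r)(\tilde p_r-p_r)$, we get $\tilde p_r=p_r$.

Now let $h=(c\tilde v-v)/u$. Subtracting the second identity (A1) for the two systems at $x_d$ gives $h=h^*$. By Lemma 2, $h$ has no poles in the closed upper half-plane. It is also bounded there, because Eq. (A5) gives $c\tilde v-v=O(e^{dy})$ and, as $\varepsilon_r<1$, $|u|\ge\kappa e^{dy}$. By the symmetry $h=h^*$, it is entire and bounded, hence constant. Lemma 1 now applies on the layer. ∎

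*Proof of Theorem 2(a).* There are countably many QNMs, each with finitely many nodes. The excluded detector positions are therefore countable. At every other position, $u$ and $W$ have no common zero.

Equality of the spectra extends analytically to

$$\frac{uu^*}{WW^*}\propto\frac{\tilde u\tilde u^*}{\tilde W\tilde W^*}.$$

By stability and Lemma 2, the unstarred factors vanish only for $y<0$, and the starred factors only for $y>0$. So $u/W$ and $\tilde u/\tilde W$ have the same zeros and poles, with multiplicity.

No zero of $u$ cancels against $W$, so $\tilde u/u$ is entire. By Lemma 3, the layers and outer reflectivities agree, and $\tilde u=\pm u$. Then $W$ and $\tilde W$ have the same zeros, and Theorem 1 gives $\tilde\Sigma=\Sigma$. Finally, Eq. (6) gives $\tilde\sigma=\sigma$. ∎

*Proof of Theorem 2(b).* The ratio of the spectra at the two points is $|u/\phi_R(x_d')|^2$, whatever the noise. By Lemma 2, its numerator and denominator have no common zero. The preceding argument again shows that $\tilde u/u$ is entire, and Lemma 3 applies.

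Eq. (7) then gives $N/(WW^*)=\tilde N/(\tilde W\tilde W^*)$. Since every QNM is excited, the poles of these functions in $y<0$ are exactly the QNM frequencies, with multiplicity. Theorem 1 completes the proof. ∎

## Appendix D: Long records

Apart from identifiability, the arguments here are standard [14].

*Fluctuations of the periodogram*— By stability and Eq. (A5), $S$ is analytic and $O(|\omega|^{-2})$ in a strip around the real axis. The covariance $R(\tau)$ of the signal therefore decays exponentially. Consequently,

$$\langle\hat S\rangle=\int R(\tau)\,(1-|\tau|/T)_+\,e^{i\omega\tau}d\tau=S+O(1/T)$$

uniformly in $\omega$.

For a bounded real function $g$, let $g_T$ be the Fourier multiplier $g$ compressed to $L^2[0,T]$. If $g$ is supported in $\Omega$, diagonalising the Gaussian quadratic form gives

$$\int\frac{d\omega}{2\pi}\,g\hat S=\frac1T\sum_j\lambda_j|z_j|^2.$$

Here the $z_j$ are independent standard complex Gaussians. The coefficients obey $|\lambda_j|\le\|g\|_\infty\|S\|_\infty$ and $\sum_j\lambda_j^2=\operatorname{tr}[(g_TS_T)^2]$.

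The squared Hilbert–Schmidt norm of $g_TS_T-(gS)_T$ is at most $\|g\|_\infty^2\int|\tau||R|^2d\tau$, uniformly in $T$. By Plancherel's theorem, $T^{-1}\sum_j\lambda_j^2\to\int g^2S^2\,d\omega/2\pi$. Lyapunov's central limit theorem then gives

$$\sqrt T\int\frac{d\omega}{2\pi}\,g\,(\hat S-S)\;\longrightarrow\;\mathcal N\!\left(0,\int\frac{d\omega}{2\pi}\,g^2S^2\right). \tag{D1}$$

For a real signal and $\Omega\subset(0,\infty)$, replacing $g$ by its even part yields the same limit.

*Proof of Theorem 3(a).* The map $\theta'\mapsto S_{\theta'}$ is continuous into $C^0(\Omega)$, and $S_{\theta'}>0$ by Lemma 2. The functions $1/S_{\theta'}$ with $\theta'\in\mathcal K$ therefore form a compact set. Apply Eq. (D1) to a finite net in this set, and use the boundedness of $\langle\int_\Omega\hat S\rangle$. This gives, uniformly on $\mathcal K$ in probability,

$$\ell_T(\theta')-\ell_T(\theta)\to\int_\Omega\frac{d\omega}{2\pi}\left(\frac{S_\theta}{S_{\theta'}}-1-\ln\frac{S_\theta}{S_{\theta'}}\right).$$

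The limit is continuous and non-negative. By Theorem 2(a), it vanishes only at $\theta'=\theta$. By compactness, it is bounded away from zero outside any neighbourhood of $\theta$, which proves the claim. ∎

*Proof of Theorem 3(b).* The pairs $(\theta,x_d)$ for which $u$ and $W$ share a zero form a countable union of closed sets. Each section at fixed $\theta$ is countable. By Fubini's theorem, for almost every $x_d$, Theorem 2(a) applies at almost every $\theta$. Fix such an $x_d$.

Suppose that $\det\mathcal I$ vanishes on an open set. On a smaller open set $\mathcal I$ has constant rank, and its kernel contains a smooth nonvanishing vector field. By Eq. (9), $S_\theta$ is constant on $\Omega$ along the integral curves of this field. No point of that set is then determined by its spectrum, a contradiction. Since $\det\mathcal I$ is analytic, it is nonzero almost everywhere.

At the true parameter,

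$$\partial_a\ell_T=-\int_\Omega\frac{d\omega}{2\pi}\,\frac{\partial_a\ln S}{S}\,(\hat S-S).$$

By Eq. (D1) and linearity in $g$, $\sqrt T\,\nabla\ell_T\to\mathcal N(0,\mathcal I)$. As in part (a), the Hessian of $\ell_T$ converges uniformly near $\theta$ to a continuous matrix, which equals $\mathcal I$ at $\theta$. Part (a) gives $\hat\theta\to\theta$. Expanding $\nabla\ell_T(\hat\theta)=0$ about $\theta$ gives the stated limit. ∎

## Appendix E: Records of fixed duration

We use quadratic variations, a classical tool [18] that has also been applied to stochastic wave equations [19]. Here we evaluate them at the echo delays.

*Mean*— Put $\rho=\varepsilon_l\varepsilon_r$. Eqs. (6) and (A5), together with stability, give

$$|S-s_0/\omega^2|\le K\min(\omega^{-2},|\omega|^{-3}),$$

where

$$s_0=\frac{\sigma^2(1+\varepsilon_l)^2}{4}\,\frac{|1+\varepsilon_re^{2i\Theta_d}|^2}{|1-\rho e^{2i\Theta}|^2}=\mathcal A\,\big(1+\varepsilon_r^2+2\varepsilon_r\cos2\Theta_d\big)\sum_{j\in\mathbb Z}\rho^{|j|}e^{2ij\Theta}.$$

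This is an absolutely convergent sum $\sum_\tau c(\tau)e^{i\omega\tau}$ over $\tau\in2L\mathbb Z+\{0,\pm2d\}$. For $d<L/2$, the three smallest non-negative delays are $0<2d<2L-2d$. Their coefficients are those of Eq. (11).

From Eq. (10),

$$\begin{aligned}\langle\hat\gamma_j\rangle&=\int\frac{d\omega}{2\pi\Delta}\,4\sin^2\!\Big(\frac{\omega\Delta}{2}\Big)S(\omega)e^{-i\omega j\Delta}\\&=\sum_\tau c(\tau)\left(1-\frac{|j\Delta-\tau|}{\Delta}\right)_++O\big(\Delta\ln(1/\Delta)\big).\end{aligned}\tag{E1}$$

The sum is the exact contribution of $s_0/\omega^2$. The remainder is uniform in $j$, since it is bounded by

$$\frac K\Delta\int\min(\omega^2\Delta^2,4)\,\min(\omega^{-2},|\omega|^{-3})\,d\omega.$$

*Fluctuations*— We have $S\le K/\omega^2$, and the spectrum $1/\omega^2$ corresponds to independent increments of variance $\Delta$. The covariance matrix of $(X_\nu)$ therefore has norm at most $K\Delta$.

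For $j\Delta\le2L-d$, the denominator in Eq. (10) is at least $d$. The real and imaginary parts of $\hat\gamma_j$ are then sums of at most $n$ terms $\lambda_\nu|z_\nu|^2$, with $|\lambda_\nu|\le K/n$. Bernstein's inequality gives, for $0<t\le1$,

$$\Pr\big(|\hat\gamma_j-\langle\hat\gamma_j\rangle|>t\big)\le4e^{-\kappa nt^2}.$$

Take $t$ to be a large multiple of $\sqrt{\ln n/n}$. A union bound over $j$ and the Borel–Cantelli lemma give, almost surely,

$$\max_{j\Delta\le2L-d}|\hat\gamma_j-\langle\hat\gamma_j\rangle|=O\big(\sqrt{\ln n/n}\big). \tag{E2}$$

*Estimators*— Let $\hat\tau$ be the smallest lag $j\Delta>2d+\Delta$ with $|\hat\gamma_j|>n^{-1/4}$. The triangular weights in Eq. (E1) sum to one around each delay, and one of them is at least $1/2$. Since $c_2\ne0$, Eqs. (E1) and (E2) imply $|\hat\tau-(2L-2d)|\le\Delta$ for all large $n$.

Set $\hat c_0=\hat\gamma_0$. Let $\hat c_1$ and $\hat c_2$ be the sums of $\hat\gamma_j$ over the lags within $2\Delta$ of $2d$ and of $\hat\tau$, respectively. Each differs from its value in Eq. (11) by $O(\sqrt{\ln n/n})$. Define

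$$\hat L=d+\frac{\hat\tau}{2},\qquad\frac{\hat\varepsilon_r}{1+\hat\varepsilon_r^2}=\frac{|\hat c_1|}{\hat c_0},\qquad\hat\varepsilon_l\hat\varepsilon_r=\left|\frac{\hat c_2}{\hat c_1}\right|,\qquad\hat P_d=-\tfrac12\arg\hat c_1,$$

with $0<\hat\varepsilon_r<1$, and obtain $\hat\sigma$ from $\hat c_0$. The argument is unambiguous, because Eq. (5) gives $|2P_d|<\pi/2$.

The error of $\hat x_l=x_r-\hat L$ is at most $\Delta/2$. The other estimators are smooth functions of $(\hat c_0,\hat c_1,\hat c_2)$ near the true values, so they inherit the rate in Eq. (E2). This proves Theorem 4. ∎
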